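# Exact constraints on chiral currents and Mott lobes at $\pi$ flux in a bosonic two-leg ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bosons on a two-leg ladder at flux $\pi$, with on-site repulsion $U$ and rung repulsion $V$. A recent cluster Gutzwiller study found no chiral current at this flux and explained this by a symmetry argument that applies only to symmetric states. We determine which currents can survive spontaneous symmetry breaking in the infinite ladder, at any filling and any tunneling amplitudes. The tool is a Perron–Frobenius theorem for all states of minimal energy density. For $V>U$, all leg and rung currents vanish, whatever their spatial pattern. For $V<U$, biased-ladder order is impossible and rung currents can only alternate. For $V=U$, every ergodic ground state is related by a continuous symmetry to a current-free one, and current order is excluded whenever the associated susceptibility is finite. On rings whose length is a multiple of four, the net chiral current vanishes in every ground state, degenerate or not. Finally, for $V=U$, holes bind in pairs, so the single-hole line misplaces the lower edge of every Mott lobe with two or more bosons per rung.

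## I. Introduction

Cold atoms in optical lattices allow strong interactions to be combined with artificial gauge fields. Two-leg flux ladders can be built in real space [1] or with an internal state as the second leg [2]. Their bosonic phases include Meissner states, vortex liquids, vortex lattices and the biased ladder, whose legs are unequally populated [3–5].

At flux $\pi$ the ladder is invariant under time reversal, so any equilibrium current is spontaneous. Density-matrix renormalization-group (DMRG) calculations without rung interactions find such currents, both in a chiral superfluid and in a chiral Mott insulator [6]. Effective spin models and field theory show that rung repulsion changes the vortex phases [7,8]. For equal interactions and strong rung tunneling, Barbiero et al. mapped the system to a triangular ladder [9], and Bilitewski and Cooper found pairing in the limit of at most one atom per rung [10].

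Zhang, Xu and Lin [11] recently computed grand-canonical phase diagrams with the cluster Gutzwiller mean-field (CGMF) method on a $2\times4$ cluster. At flux $\pi$ they found a nonchiral Mott insulator, and they showed that a nondegenerate symmetric ground state has no chiral current. That argument holds equally for the model of Ref. [6], which has chiral phases. It therefore leaves open when currents are really suppressed in the thermodynamic limit.

We address this question by positivity. The idea goes back to Feynman's no-node argument [12] and to Vafa and Witten [13], and related constraints are known for sign-free fermion models [14]. A positive finite-size ground state is not enough, because symmetry-broken states can be complex superpositions of nearly degenerate levels. A related gap in the Vafa–Witten argument is discussed in Ref. [15]. We close the gap for the ladder with a variational estimate.

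This work makes three contributions. First, for $V\ne U$ we prove that one of the two competing orders, chiral or biased, is absent at all fillings and couplings. Second, for $V=U$ we show that they are components of a single $U(1)$ order parameter, to which the method of Refs. [16,17] applies. Third, we show that hole pairing changes the grand-canonical phase boundary at flux $\pi$. Section II defines the model and puts it in sign-free form. Section III contains the results and proofs, and Sec. IV summarizes them.

## II. Model, method, and observables

On an open ladder with rungs $j=1,\dots,L$ and legs $\sigma=\uparrow,\downarrow=\pm1/2$, we take

$$
\begin{aligned}
H={}&-t\sum_{j,\sigma}\big(e^{-i\varphi\sigma}a^\dagger_{j+1,\sigma}a_{j\sigma}+\text{H.c.}\big)+K\sum_j\big(a^\dagger_{j\uparrow}a_{j\downarrow}+\text{H.c.}\big)\\
&+\frac U2\sum_{j,\sigma}n_{j\sigma}(n_{j\sigma}-1)+V\sum_jn_{j\uparrow}n_{j\downarrow}-\mu\sum_jN_j .
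\end{aligned}\tag{1}
$$

Here $N_j=n_{j\uparrow}+n_{j\downarrow}$, $t,K,U>0$, $V\ge0$, and occupations are not truncated. Unless stated otherwise, $\varphi=\pi$. References [9,11] use equal interactions, $V=U$. Read literally, Eq. (1) of Ref. [11] has $V=U/2$, which is also covered.

The leg current, rung current, chiral current and imbalance are

$$
\begin{gathered}
J^\parallel_{j\sigma}=-it\big(e^{-i\varphi\sigma}a^\dagger_{j+1,\sigma}a_{j\sigma}-\text{H.c.}\big),\qquad
J^\perp_j=iK\big(a^\dagger_{j\uparrow}a_{j\downarrow}-\text{H.c.}\big),\\
J^c_j=J^\parallel_{j\uparrow}-J^\parallel_{j\downarrow},\qquad \Delta n_j=n_{j\uparrow}-n_{j\downarrow}.
\end{gathered}
$$

For any of these observables $O_j$, define

$$
M_L(O)=\max_{w_j=\pm1}\Big\langle\Big(\frac1L\sum_jw_jO_j\Big)^2\Big\rangle .\tag{2}
$$

This quantity bounds $(L^{-1}\sum_j|\langle O_j\rangle|)^2$, so it controls the absolute-value chiral current used in Ref. [11]. Also, $4M_L$ bounds the structure factor divided by $L$ at every wave vector. Thus $M_L\to0$ excludes uniform, commensurate and incommensurate order.

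**Low-energy states.** The ground-state energy $E_L$ is subadditive, because the hopping across a cut has zero mean in a product of number eigenstates. Hence $e=\lim E_L/L$ exists. A sequence of states, pure or mixed, is *low-energy* if $\langle H\rangle=eL+o(L)$. Examples are ground states on open ladders or rings, and ground states in pinning fields that vanish as $L\to\infty$. Canonical ground states also qualify, for a suitable $\mu$.

Throughout, $C$ denotes constants independent of $L$. Since $H\ge\sum_j(UN_j^2/8-C)$, low-energy states obey

$$
\sum_j\langle N_j^2\rangle\le CL.\tag{3}
$$

**Sign-free form.** Set $\zeta=1$ for $V\ge U$ and $\zeta=i$ for $V<U$. Introduce bosons $A_j,B_j$ by

$$
a_{j\uparrow}=(-i)^j\,\frac{A_j+\zeta B_j}{\sqrt2},\qquad a_{j\downarrow}=i^{\,j}\,\frac{A_j-\zeta B_j}{\sqrt2}.
$$

The prefactors remove the Peierls phases and stagger the rung term. With $Q_j=n_{Aj}-n_{Bj}$ and $Z_j=A^\dagger_{j+1}B_j-A^\dagger_jB_{j+1}$, substitution gives

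$$
\begin{gathered}
\Delta n_j=\zeta A_j^\dagger B_j+\bar\zeta B_j^\dagger A_j,\qquad
J^\perp_j=-iK(-1)^j\big(\zeta A_j^\dagger B_j-\bar\zeta B_j^\dagger A_j\big),\\
J^c_j=-it\big(\zeta Z_j-\bar\zeta Z_j^\dagger\big),\qquad
\sum_\sigma J^\parallel_{j\sigma}=-it\big(A^\dagger_{j+1}A_j+B^\dagger_{j+1}B_j-\text{H.c.}\big).
\end{gathered}\tag{4}
$$

The interaction on a rung equals $\frac14(U+V)N_j^2-\frac12UN_j+\frac14(U-V)\Delta n_j^2$. Because $(U-V)\zeta^2=-|U-V|$,

$$
H=W-t\sum_j\big(A^\dagger_{j+1}A_j+B^\dagger_{j+1}B_j+\text{H.c.}\big)-\frac{|U-V|}4\sum_j\big(A_j^{\dagger2}B_j^2+\text{H.c.}\big),\tag{5}
$$

where

$$
W=\sum_j\Big[(-1)^jKQ_j+\tfrac{U+V}4N_j^2+\tfrac{U-V}4(2n_{Aj}n_{Bj}+N_j)-\big(\tfrac U2+\mu\big)N_j\Big].
$$

In the $A,B$ occupation basis, $W$ is diagonal and all off-diagonal elements of $H$ are nonpositive. For $V=U$, the numbers $N_A$ and $N_B$ are separately conserved. Similar conservation laws are known for spin-orbit-coupled bosons [18].

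A *window* is an interval of rungs. Let $\alpha,\beta$ be configurations of a window with equal particle number. The matrix unit $X=|\alpha\rangle\langle\beta|$ has *charge* $q(X)=N_A(\alpha)-N_A(\beta)$, and is *neutral* if $q=0$. We call $\alpha,\beta$ *connected* if the hops and pair conversions in Eq. (5), acting inside the window, lead from one to the other. Gathering all particles on one rung shows that this holds exactly when $q$ is even ($V\neq U$) or zero ($V=U$).

**Infinite ladder.** We allow each rung to carry a classical label $w_j=\pm1$ that does not enter $H$. Consider states $\omega$ that are invariant under a translation $\tau$ by an even number of rungs and have $\omega(N_j^2)<\infty$. Restricting $\omega$ to $L$ rungs shows that its energy per rung is at least $e$. We call $\omega$ a *ground state* if equality holds.

We use the ergodic decomposition for the separable algebra generated by matrix units and labels [19]. Every $\tau$-invariant state is an average $\int\omega_\lambda\,d\nu(\lambda)$ of *ergodic* states. In an ergodic state, the averages $Y_\ell=\ell^{-1}\sum_{s=1}^\ell\tau^s(Y)$ of any bounded local $Y$ satisfy

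$$
\omega\big([Y_\ell-\omega(Y)]^\dagger[Y_\ell-\omega(Y)]\big)\to0\qquad(\ell\to\infty).\tag{6}
$$

Energy per rung is affine in the state, so almost all ergodic components of a ground state are ground states.

Table I summarizes the orders that remain possible.

*Table I. Constraints at $\varphi=\pi$, valid for all $t,K,\mu$.*

| Interaction | Currents | Leg imbalance |
|---|---|---|
| $V>U$ | none | not excluded |
| $V=U$ | only if a $U(1)$ symmetry breaks | only if the same symmetry breaks |
| $V<U$ | rung currents can only alternate | none |

## III. Analytical results

Our main result is the following.

**Theorem 1.** *Take any low-energy sequence.*

*(a) If $V>U$, then $M_L(O)\to0$ for $O=J^\parallel_\uparrow,\ J^\parallel_\downarrow,\ J^\perp,\ J^c$.*

*(b) If $V<U$, then $M_L(\Delta n)\to0$. Moreover, in each ergodic ground state, $(-1)^j\omega(J^\perp_j)$ does not change sign with $j$.*

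The proof uses two lemmas.

### A. Positivity at minimal energy density

We purify mixed states with a countable auxiliary index. For a window placed at rung $j$, write the wave function as $\psi_j(\alpha,y)$. Here $y$ collects the configuration outside the window and the auxiliary index.

**Lemma 1.** *For a low-energy sequence and connected $\alpha,\beta$,*

$$
\frac1L\sum_{j,y}\Big|\,\overline{\psi_j(\alpha,y)}\,\psi_j(\beta,y)-|\psi_j(\alpha,y)\psi_j(\beta,y)|\,\Big|\to0 .\tag{7}
$$

*Proof. Step 1: phases agree across a single move.* A move $m$ is an off-diagonal element $-h_m<0$ of one bond or rung term of Eq. (5). It is specified by its location and by the initial and final occupations there. Write $mx$ for its result on a full configuration $x$, and put $p=|\psi|^2$. Define

$$
F_m[p]=h_m\sum_x\sqrt{p(x)p(mx)},\qquad \mathcal E[p]=\sum_xW(x)p(x)-\sum_mF_m[p],
$$

where the sum in $F_m$ runs over those $x$ to which $m$ applies. Equation (3) gives $\sum_mF_m[p]\le CL$. If $\vartheta_m(x)$ is the phase of $\psi(mx)/\psi(x)$, then

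$$
\langle H\rangle=\mathcal E[p]+\sum_{m,x}h_m\sqrt{p(x)p(mx)}\,\big[1-\cos\vartheta_m(x)\big].\tag{8}
$$

Since $\mathcal E[p]$ is the energy of the state $\sqrt p$, it is at least $E_L$. Hence the last sum in Eq. (8) is $o(L)$, and $\mathcal E[p]=E_L+o(L)$.

*Step 2: near-nodes are rare.* Let $\alpha'$ follow from $\alpha$ by one move, of amplitude $h$. For $0<\delta\le1/16$, let $b_j$ be the sum of $p_j(\alpha,y)$ over all $y$ with $p_j(\alpha',y)\le\delta\,p_j(\alpha,y)$. We claim that

$$
\sum_jb_j\le C\sqrt\delta\,L+o(L),\tag{9}
$$

with $C$ independent of $\delta$.

Split the window positions into a fixed number of families, such that windows in one family are separated by at least one rung. Fix a family. Let $\Gamma_j$ be the stochastic map that changes $\alpha$ to $\alpha'$ in window $j$ with probability $\epsilon=8\delta$, and otherwise does nothing. These maps commute. Put $p'=\prod_j\Gamma_j\,p$. The mean of $W$ changes by at most $C\delta L$. For the kinetic terms we use three facts.

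1. If window $j$ is disjoint from the location of $m$, then $F_m[\Gamma_jp]\ge F_m[p]$. Indeed, $\Gamma_j$ acts in the same way on both factors under the square root, and the Cauchy–Schwarz inequality applies.
2. Pointwise $\Gamma_jp\ge(1-\epsilon)p$, so $F_m[\Gamma_jp]\ge(1-\epsilon)F_m[p]$ for every $m$.
3. Let $m_j$ be the move taking $\alpha$ to $\alpha'$ in window $j$. For $y$ counted in $b_j$, the corresponding square root is at most $\sqrt\delta\,p_j(\alpha,y)$ before $\Gamma_j$ acts. Afterwards it is at least $\sqrt{\epsilon(1-\epsilon)}\,p_j(\alpha,y)\ge2\sqrt\delta\,p_j(\alpha,y)$. Thus $F_{m_j}[\Gamma_jp]\ge(1-\epsilon)F_{m_j}[p]+h\sqrt\delta\,b_j$.

Each move meets at most one window of the family. Apply the map of that window first, and use fact 1 for the others. Summing over moves gives

$$
E_L\le\mathcal E[p']\le\mathcal E[p]+C\delta L-h\sqrt\delta\sum_{j\in\text{family}}b_j .
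$$

Summing over families proves Eq. (9).

*Step 3: chains of moves.* Choose a path $\alpha=\alpha_0,\dots,\alpha_s=\beta$. Write $p_i=p_j(\alpha_i,y)$, and give each pair $(j,y)$ the weight $p_0$. Call a pair bad if $p_{i+1}\le\delta_ip_i$ for some $i$.

If $i$ is the first such index, then $p_0\le p_i/(\delta_0\cdots\delta_{i-1})$. By Eq. (9), these pairs have total weight at most $C\sqrt{\delta_i}\,L/(\delta_0\cdots\delta_{i-1})+o(L)$. Given $\eta>0$, we can therefore choose $\delta_0,\delta_1,\dots$ in turn so that all bad pairs weigh at most $\eta L+o(L)$.

The remaining pairs have $p_i\ge cp_0$ for all $i$, with $c=\prod_i\delta_i>0$. Let $\vartheta_i$ be the phase difference across step $i$, and $\vartheta$ their sum. Then

$$
p_0|e^{i\vartheta}-1|^2\le\frac{2s}c\sum_i\sqrt{p_ip_{i+1}}\,(1-\cos\vartheta_i),
$$

and the right side sums to $o(L)$ by Step 1. Including the bad pairs, $\sum_{j,y}p_0|e^{i\vartheta}-1|^2\le4\eta L+o(L)$.

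The sum in Eq. (7) is $\sum_{j,y}\sqrt{p_0p_s}\,|e^{i\vartheta}-1|$, and $\sum_{j,y}p_s\le L$. By Cauchy–Schwarz it is at most $2\sqrt\eta\,L+o(L)$. Since $\eta$ is arbitrary, the lemma follows. ∎

**Lemma 2.** *For each ergodic ground state $\omega$ there is an angle $\theta$, equal to $0$ or $\pi$ if $V\ne U$, such that*

$$
\omega(GX)\in e^{iq(X)\theta}\,[0,\infty)\tag{10}
$$

*for every number-conserving matrix unit $X$ and every function $G\ge0$ of finitely many labels.*

*Proof.* The restrictions of $\omega$ to $L$ rungs form a low-energy sequence. Include the labels in the auxiliary index. Lemma 1 and translation invariance then give $\omega(G|\alpha\rangle\langle\beta|)\ge0$ whenever $\alpha,\beta$ are connected.

Now take operators $Y_i=G_iX_i$, $i=1,\dots,k$, whose total charge is even ($V\ne U$) or zero ($V=U$). Translate them to disjoint windows and insert a complete set of configurations on the rungs between them. Their product becomes a sum of terms of the kind just treated, so its expectation is nonnegative.

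Average each factor over $\ell$ translates. Overlapping windows make up a fraction $O(1/\ell)$ of the terms, so Eq. (6) yields

$$
\prod_{i=1}^k\omega(Y_i)\ge0.\tag{11}
$$

For $V\ne U$, this gives $\omega(Y)\ge0$ for even charge. For odd charges it gives $\omega(Y)^2\ge0$ and $\omega(Y)\omega(Y')\ge0$. The odd expectations are therefore real and share one sign.

For $V=U$, consider all finite lists $(Y_i)$ with nonzero expectations. Their total charges form a subgroup of $\mathbb Z$, since $Y^\dagger$ has the opposite charge to $Y$. Apply Eq. (11) to one list together with the adjoints of another. This shows that the phase of $\prod_i\omega(Y_i)$ depends only on the total charge. That phase is a character of the subgroup, and so has the form $e^{iq\theta}$. ∎

### B. Unequal interactions

*Proof of Theorem 1.* Take the maximizing signs in Eq. (2) as labels, and average the labelled states over even translations. From any subsequence we can extract one that converges to an invariant state $\omega$.

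By Eq. (3), the terms of $H$ that grow at most linearly in the occupations converge to their values in $\omega$. The remaining term, $\frac U2\sum_\sigma n_{j\sigma}^2+Vn_{j\uparrow}n_{j\downarrow}$, commutes with $N_j$ and is at least $UN_j^2/4$. Its value in $\omega$ can only be smaller than its limit. But $\omega$ cannot have energy per rung below $e$. Hence $\omega$ is a ground state and no part of this term is lost:

$$
\lim_{R\to\infty}\limsup_{L\to\infty}\frac1L\sum_j\big\langle N_j^2\,\mathbf 1[N_j>R]\big\rangle=0.\tag{12}
$$

By Eq. (4), each observable $O_j$ whose $M_L$ is claimed to vanish has purely imaginary matrix elements. Its truncation $O_j^R=O_j\mathbf 1[N_j+N_{j+1}\le R]$ is therefore a finite real combination of operators $i(X-X^\dagger)$. Lemma 2, with $G=\mathbf 1[w_j=\pm1]$, gives

$$
\omega_\lambda(w_jO_j^R)=0\tag{13}
$$

in almost every ergodic component.

Let $S_\ell=(2\ell)^{-1}\sum_{j=1}^{2\ell}w_jO_j^R$. Equations (6) and (13) and dominated convergence give $\omega(S_\ell^2)\to0$. On the finite ladder, $L^{-1}\sum_jw_jO_j^R$ is an average of translates of $S_\ell$, up to $O(\ell/L)$ in norm. Convexity gives

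$$
\limsup_{L\to\infty}\Big\langle\Big(\frac1L\sum_jw_jO_j^R\Big)^2\Big\rangle\le\omega(S_\ell^2)
$$

for every $\ell$, so the left side is zero.

Finally, $(O_j-O_j^R)^2\le C(N_j+N_{j+1})^2\,\mathbf 1[N_j+N_{j+1}>R]$. By convexity and Eq. (12), the truncation error vanishes as $R\to\infty$. Thus $M_L(O)\to0$.

For $V<U$ we have $(-1)^jJ_j^\perp=K(A_j^\dagger B_j+B_j^\dagger A_j)$. This is a positive combination of matrix units of odd charge, so its sign is fixed by Lemma 2. ∎

Theorem 1 also constrains the approach to flux $\pi$. The Hamiltonian changes by at most $t|\varphi-\pi|\sum_jN_j$, and the currents obey similar bounds. Ground states at any fluxes $\varphi_L\to\pi$ thus form a low-energy sequence. For $V>U$ it follows that

$$
\lim_{\varphi\to\pi}\limsup_{L\to\infty}M_L(J^c)=0 ,
$$

so the chiral current passes through zero without a jump.

### C. Equal interactions

For $V=U$, the staggered rung tunneling $\sum_jQ_j=\sum_j(-1)^j(a^\dagger_{j\uparrow}a_{j\downarrow}+\text{H.c.})$ is conserved. Let $\tilde Q_s=Q_{2s}+Q_{2s+1}$ and $Q[f]=\sum_sf(s)\tilde Q_s$. Let $f_\ell$ equal 1 for $|s|\le\ell$, fall linearly to 0 at $|s|=2\ell$, and vanish beyond.

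We also use rings with $L$ a multiple of four, on which Eq. (5) holds with periodic boundary conditions. The sectors of connected configurations are finite-dimensional. By the Perron–Frobenius theorem, each has a unique lowest state, which is positive and invariant under translation by two rungs.

Let $\Psi_L$ be such a state that is also a ground state of $H$, with energy $E$. For $k\ne0$, define the static susceptibility

$$
\chi_L(k)=2\langle\hat Q_k\Psi_L|(H-E)^{-1}|\hat Q_k\Psi_L\rangle,\qquad \hat Q_k=\sqrt{2/L}\sum_se^{iks}\tilde Q_s .
$$

**Theorem 2.** *Let $V=U$.*

*(a) Every ergodic ground state is mapped by a symmetry $e^{i\theta N_A}$ to an ergodic ground state in which all currents vanish.*

*(b) If an ergodic ground state has a nonzero current or imbalance, then the variance of $Q[f_\ell]$ diverges as $\ell\to\infty$.*

*(c) If $\chi_L(k)$ is bounded uniformly in $L$ on some range $0<|k|\le k_0$, then $M_L\to0$ in $\Psi_L$ for all currents and for $\Delta n$.*

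Part (a) follows from Lemma 2. Parts (b) and (c) adapt the uncertainty argument of Pitaevskii and Stringari [16] and Momoi [17].

*Proof.* (a) A rotation removes the phases in Eq. (10). All currents have imaginary matrix elements, so they vanish in the rotated state.

(b) The total leg current is neutral and imaginary, so it vanishes by Lemma 2. The other observables in Eq. (4) consist of charged terms. Hence $\omega(Y)\ne0$ for some $Y=GX$ with charge $q\ne0$.

Let $\bar Y$ be the average of the translates of $Y$ that lie where $f_\ell=1$. Then $[Q[f_\ell],\bar Y]=2q\bar Y$. Subtract the means inside the commutator and apply Cauchy–Schwarz. Equation (6), for $Y$ and $Y^\dagger$, gives

$$
2|q\,\omega(Y)|\le\sqrt{\operatorname{Var}Q[f_\ell]}\;\times o(1)\qquad(\ell\to\infty).
$$

The variance must therefore diverge.

(c) For any function $g$ of the configuration, the eigenvalue equation gives

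$$
\langle g\Psi_L|H-E|g\Psi_L\rangle=\frac12\sum_{m,x}h_m\Psi_L(x)\Psi_L(mx)\,|g(x)-g(mx)|^2 .
$$

For $g=\hat Q_k$ this is at most $2t\rho k^2$, where $\rho=\langle\sum_jN_j\rangle/L$. By Cauchy–Schwarz,

$$
S(k)\equiv\|\hat Q_k\Psi_L\|^2\le\sqrt{t\rho\,\chi_L(k)}\;|k| .
$$

Now $\operatorname{Var}Q[f_\ell]=(2/L)\sum_{k\ne0}|\hat f_\ell(k)|^2S(k)$, and $|\hat f_\ell(k)|\le\min\{3\ell,\ \pi^2/(\ell k^2)\}$. The terms with $|k|\le k_0$ sum to at most a constant independent of $\ell$. The others contribute $O(\ell^{-2})$, because $(2/L)\sum_kS(k)$ is bounded by Eq. (3).

Form the labelled limit $\omega$ as in Theorem 1. The variance bound passes to $\omega$, and hence to the mean variance of its ergodic components. By Fatou's lemma and the argument in (b), almost every component has $\omega_\lambda(GX)=0$ for all charged $X$. With Lemma 2 for neutral $X$, this gives Eq. (13). The rest of the proof of Theorem 1 applies unchanged. ∎

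The hypothesis in (c) holds if the states at small nonzero momentum are uniformly gapped, and it is expected in a Luttinger liquid. We have not proved it for all parameters. Some such condition is needed in arguments of this type, since one-dimensional systems can break a $U(1)$ symmetry at special points [20,21].

Equation (5) also bears on the CGMF result of Ref. [11]. Replacing the wave function of each cluster of rungs by its modulus cannot raise the energy. For $V\ge U$, a current-free minimizer therefore exists at every cluster size.

### D. Net chiral current

The uniform part of the chiral current obeys further constraints for every $V$. Let $\mathcal R$ reflect the positions of $A$ and $B$ about a rung $j_0$. Let $\mathcal T$ map $A_j\to B_{j+1}$ and $B_j\to A_{j+1}$. Both are symmetries of Eq. (5). On neutral observables, $\mathcal T$ is the ordinary translation by one rung.

**Theorem 3.** *(a) On a ring whose length is a multiple of four, $\langle\sum_jJ^c_j\rangle=0$ in every ground state.*

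*(b) In an ergodic ground state, the spatial mean of $J^c_j$ vanishes if the neutral observables are invariant under $\mathcal T$ or under some $\mathcal R$.*

*Proof.* The map $\mathcal R$ sends $Z_j$ to $-Z_{2j_0-j-1}$, and $\mathcal T$ sends it to $-Z_{j+1}^\dagger$.

(a) The ground space is spanned by Perron–Frobenius vectors. Each is positive and unique in its sector, so it is fixed by $\mathcal R$. Thus $\mathcal R$ is the identity on the ground space, while $\sum_jJ_j^c$ is odd under it.

(b) By Eq. (6), $|\omega(X)|^2=\lim_\ell\omega(X_\ell^\dagger X_\ell)$, which involves only neutral observables. Both maps permute the matrix units, so $|\omega(X)|$ inherits the assumed invariance. By Lemma 2, $\omega(Z_j)=e^{i\theta}z_j$, where $z_j$ is real and is obtained by replacing each $\omega(X)$ by its modulus. Either invariance makes the mean of $z_j$ equal to its negative. ∎

Part (a) removes the nondegeneracy assumption of Ref. [11] on these rings. For $V=U$, part (b) and Theorem 2 show that a net chiral current would require the $U(1)$ symmetry, $\mathcal T$ and every $\mathcal R$ to break together.

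### E. Lower edges of the Mott lobes

We return to $V=U$ and consider the grand-canonical phase diagram. Let $\varepsilon(\rho)$ be the canonical energy per rung at $\rho$ bosons per rung, without the $\mu$ term. It is convex. The lower edge $\mu_-$ of the lobe with $n$ bosons per rung is its left derivative at $\rho=n$.

Strong-coupling expansions usually locate this edge by removing one boson [22]. With $D_m=2K+mU$, the second-order single-hole line, derived below, is

$$
\mu_h=(n-1)U-K+t^2\Big[\frac{2n}{D_0}+\frac{2(n-1)}{D_2}-\frac{2n}{D_1}\Big].
$$

**Theorem 4.** *Fix $K,U>0$ and $n\ge2$, and put $\gamma=(n-1)U/(nD_2)$. As $t\to0$,*

$$
\mu_-\ge\mu_h+\frac{nt^2}{D_1}\,\frac{\gamma^2}{1+\gamma}-o(t^2).\tag{14}
$$

*Proof.* Let $b_j$ and $d_j$ be the rung modes of energy $-K$ and $+K$. The hopping is $-t\sum_j(d^\dagger_{j+1}b_j+b^\dagger_{j+1}d_j+\text{H.c.})$. Put $\varepsilon_0=Un(n-1)/2-Kn$.

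We first bound $\varepsilon(n)$ from below. The hopping on one bond is at least $-K(n_{dj}+n_{d,j+1})-(t^2/K)(N_j+N_{j+1})$. Use this on every $\ell$th bond, with $\mu=(n-\frac12)U-K$. Each resulting block has a unique ground state at $t=0$. Nondegenerate perturbation theory gives it the energy

$$
\ell(\varepsilon_0-\mu n)-t^2\big[2n\ell/D_1+O(1)\big]+O_\ell(t^3).
$$

Since $\ell$ is arbitrary,

$$
\varepsilon(n)\ge\varepsilon_0-2nt^2/D_1-o(t^2).\tag{15}
$$

Next take an open ladder of $\ell$ rungs with $2k<\ell$ bosons removed. At $t=0$, each rung holds $n$ or $n-1$ bosons in mode $b$. We call the latter a hole, with hard-core annihilation operator $s_j$ and number $\nu_j$.

There is no first-order term. A hop from a rung with $m$ bosons to one with $m'$ has amplitude $t\sqrt m$ and costs $2K+U(m'-m+1)$. The boson then either returns or moves on to fill a hole. The second-order Hamiltonian is $t^2H_2$, with

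$$
H_2=-\frac{2n\ell}{D_1}+u\sum_j\nu_j+v\sum_j\nu_j\nu_{j+1}-\sum_j\big[\kappa_1+(\kappa_0-\kappa_1)\nu_{j+1}\big]\big(s^\dagger_{j+2}s_j+\text{H.c.}\big)
$$

up to bounded end terms. Here $\kappa_m=n/D_m$ and

$$
u=\frac{4n}{D_1}-\frac{2n}{D_0}-\frac{2(n-1)}{D_2},\qquad v=\frac{2n}{D_0}+\frac{2(n-1)}{D_2}-\frac{4n-2}{D_1}.
$$

A single hole has minimum energy $u-2\kappa_1$, which gives $\mu_h$.

For two holes on the infinite chain, at zero total momentum and odd separation $r$, the eigenvalue $2u+\Lambda$ satisfies

$$
\begin{aligned}
\Lambda\phi(1)&=(v-2\kappa_0)\phi(1)-2\kappa_1\phi(3),\\
\Lambda\phi(r)&=-2\kappa_1[\phi(r-2)+\phi(r+2)],\qquad r\ge3 .
\end{aligned}
$$

Since $v-2\kappa_0=-2\kappa_1(1+\gamma)$, there is a bound state $\phi(r)=(1+\gamma)^{-r/2}$, with

$$
\Lambda=-4\kappa_1-2\kappa_1\frac{\gamma^2}{1+\gamma}.
$$

Take $\ell=kR$, and place one wave packet of this pair inside each segment of $R$ rungs, away from its ends. The localization cost per pair tends to zero as $R\to\infty$. The end terms contribute $O(1/k)$ per pair. This trial state bounds the canonical energy $E(\ell,n\ell-2k)$ from above, up to $O_\ell(t^3)$.

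Convexity and subadditivity give

$$
\mu_-\ge\frac{\ell\,\varepsilon(n)-E(\ell,n\ell-2k)}{2k}.
$$

Insert Eq. (15) and the trial energy. Letting $t\to0$ first, and then $k,R\to\infty$, proves Eq. (14). ∎

The shift is small: the explicit term in Eq. (14) is about $10^{-4}U$ for $n=2$ and $K=10t\approx1.1U$. It nevertheless shows that the Mott state gives way before the single-hole line is reached.

## IV. Summary and outlook

At flux $\pi$, the sign of $V-U$ decides which spontaneous order a bosonic ladder can support. For $V>U$, all currents are suppressed in the thermodynamic limit, in insulators and superfluids alike. For $V<U$, the biased ladder is excluded instead. These statements hold at every filling and coupling, and they include symmetry-broken states.

At $V=U$, an ergodic current-free ground state always exists, and any chiral order would break a continuous symmetry. In the same model, hole pairing moves the lower edges of the lobes with $n\ge2$ beyond the single-hole line.

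Two questions remain open at $V=U$. Excluding current order from *every* ground state still requires a bound on charge fluctuations or on the susceptibility, which may fail at special critical points. We have also not shown that Eq. (14) is an equality, since larger clusters of holes could shift the edge further. The sign-free form (5) makes both questions accessible to quantum Monte Carlo methods.
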